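\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}

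\title[The Markov gap of critical spin chains]{Asymptotics of the Markov gap for spin chains with piecewise smooth symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the limit of the Markov gap, the difference between the reflected entropy $S^R$ and the mutual information $I$, for two long adjacent blocks in the ground state of a spin chain solvable by free fermions. For critical chains of finite range, among them the XX and Ising chains, we show that
$$
S^R-I\to \frac c3\log 2,
$$
where $c$ is the central charge and no relation between the lengths of the blocks is assumed. This confirms, for these chains, a prediction of Dutta and Faulkner and of Zou, Siva, Soejima, Mong and Zaletel. The proof carries the localization principle for block Toeplitz determinants over to traces of non-smooth functions of matrices that are not Toeplitz. It also gives all R\'enyi versions of the formula and an extension to long-range chains whose symbols have noncommuting one-sided limits.
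\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a density matrix $\rho$ on a finite-dimensional space $\cH_A\otimes\cH_B$ and a number $m>0$, consider the Schmidt decomposition
$$
\frac{\rho^{m/2}}{(\tr\rho^m)^{1/2}}=\sum_j s_j\, X_j\otimes Y_j,\qquad s_j\ge0,
$$
in which the $X_j$ and the $Y_j$ are orthonormal for the Hilbert-Schmidt product. The \emph{reflected entropy} $S^R_{m,n}$ of Dutta and Faulkner \cite{DF} is the R\'enyi entropy of order $n>0$ of the probabilities $s_j^2$. Write $S_n(\rho)=\frac1{1-n}\log\tr\rho^n$, with the von Neumann entropy at $n=1$, and put
$$
I_n=S_n(\rho_A)+S_n(\rho_B)-S_n(\rho),\qquad h_{m,n}=S^R_{m,n}-I_n,
$$
where $\rho_A,\rho_B$ are the partial traces of $\rho$. The number $h=h_{1,1}$ is called the \emph{Markov gap} \cite{HPS}. It is nonnegative \cite{DF}. When $\rho$ comes from a pure state of three parties, $h>0$ shows that the state cannot be assembled from two-party entanglement \cite{AR,ZSSMZ}.

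The subject of this paper is the case where $A$ and $B$ are adjacent blocks in the ground state of a critical spin chain. Both $S^R_{1,1}$ and $I_1$ are then expected to diverge logarithmically and to contain constants that depend on the lattice model. Their difference is predicted \cite{DF,ZSSMZ} to depend only on the central charge $c$:
\begin{equation}\label{conj}
h\to\frac c3\log2\qquad\mbox{as the blocks and their complement become long.}
\end{equation}
We prove \eqref{conj} for translation invariant chains of finite range that are solvable by free fermions. More generally, for these chains we prove
\begin{equation}\label{conj.mn}
h_{m,n}\to\frac c6\Big(1+\frac1n\Big)\log(2m)\qquad\mbox{for all real } m,n>0.
\end{equation}
The precise statements are in Section \ref{sec:main}. Section \ref{sec:prelim} reduces the problem to one-particle operators and collects the operator theory that we need. A localization theorem and the evaluation of the limiting trace occupy Section \ref{sec:first}. The proofs are completed in Section \ref{sec:final}, and Section \ref{sec:examples} contains examples.

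Our starting point is the following theorem of Basor, Ehrhardt and Virtanen \cite[Sect.~4.1]{BEV}, whose scalar predecessor is due to Basor \cite{B79}. In it $T_\ell(\phi)$ and $T(\phi)$ are the finite and the semi-infinite block Toeplitz matrices with symbol $\phi$, and $\tilde\phi(z)=\phi(1/z)$.

\begin{theorem}[Basor-Ehrhardt-Virtanen]\label{t:BEV}
Let $\phi=\phi_0\cdots\phi_k$, where the factors are piecewise $C^{1+\eps}$ matrix functions, no two of which have a common jump. Suppose that the inverses $T_\ell(\phi_j)^{-1}$ exist and are uniformly bounded for large $\ell$. Then $\det T_\ell(\phi)/\prod_j\det T_\ell(\phi_j)$ converges to
$$
\det\Big(T(\phi)T(\phi_k)^{-1}\cdots T(\phi_0)^{-1}\Big)\,
\det\Big(T(\tilde\phi)T(\tilde\phi_k)^{-1}\cdots T(\tilde\phi_0)^{-1}\Big).
$$
\end{theorem}

We use the idea behind this theorem. One forms a combination in which each singularity cancels. A partition of unity shows that the remainder is trace class, whether or not the matrices involved commute. Strong convergence then identifies the limit, and the contribution of an individual singularity never has to be computed.

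The Markov gap turns out to be such a combination, with the three endpoints of the blocks as the singularities. There are two obstacles. If $\Ga$ is the block Toeplitz covariance matrix of $A\cup B$, the reflected entropy involves a compression of $\sqrt{\Ga(\one-\Ga)}$, which is not a Toeplitz matrix. Moreover, the square root and the entropy function are singular at $0$ and $1$, where most eigenvalues of $\Ga$ accumulate, so trace class estimates are not enough. We therefore work in all Schatten classes at once, with a partition of unity that commutes exactly with the covariance of the ground state.

Let us review what was known. The factor $2m$ in \eqref{conj.mn} comes from an operator product coefficient found in \cite{DF} by the replica method of conformal field theory. That method treats even integers $m$ and integers $n$, and reaches $m=n=1$ by a formal continuation in both variables. Zou, Siva, Soejima, Mong and Zaletel \cite{ZSSMZ} put \eqref{conj} forward as a universal property of lattice models and tested it numerically on rings. For free fermions, Bueno and Casini \cite{BC} expressed the reflected entropy through the covariance matrix and studied it numerically, and Berthiere and Parez \cite{BP} studied the R\'enyi versions. On the rigorous side, Longo and Xu \cite{LX21} proved that the corresponding entropy of two separated intervals is finite for free fermions in the continuum. We know of no earlier proof of \eqref{conj}, or of the convergence of $h$, for any critical lattice model.

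\subsection{Application: The XY chain}\label{sec:XY}
The standard example is
$$
H=-\frac14\sum_x\Big((1+\gamma)\sigma^1_x\sigma^1_{x+1}+(1-\gamma)\sigma^2_x\sigma^2_{x+1}\Big)-\frac\mu2\sum_x\sigma^3_x,\qquad 0\le\gamma\le1,
$$
where $\sigma^1,\sigma^2,\sigma^3$ are the Pauli matrices. Its ground state is quasi-free \cite{LSM,VLRK}, with symbol
\begin{equation}\label{XY.symb}
p(\theta)=\frac12\begin{pmatrix}1& i g(\theta)\\ -i\,\overline{g(\theta)}&1\end{pmatrix},\qquad
g(\theta)=\frac{\mu-\cos\theta+i\gamma\sin\theta}{|\mu-\cos\theta+i\gamma\sin\theta|}.
\end{equation}
For the XX chain, $\gamma=0$ and $|\mu|<1$, the function $g$ jumps to its negative at two points, and $c=1$. On the Ising line, $\gamma>0$ and $\mu=1$, it does so at $\theta=0$ only, and $c=1/2$. On a ring the symbol is sampled at periodic or antiperiodic momenta, the latter on the Ising line \cite{DPF}; if the XX ground state is degenerate, we take one of definite magnetization. Our results give
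$$
h\to\tfrac13\log2\quad\mbox{(XX)},\qquad h\to\tfrac16\log2\quad\mbox{(Ising line)},
$$
both on the infinite chain and on rings.

\section{Definitions and the main results}\label{sec:main}

By a \emph{symbol} we mean a $2\pi$-periodic function $p$ whose values are orthogonal projections on $\C^N$, and which is piecewise smooth. That is, there are distinct points $\theta_1,\dots,\theta_R$ on the circle such that $p$ is $C^\infty$, up to the endpoints, on each arc between them. Put
$$
p_r^\pm=p(\theta_r\pm0),\qquad \delta_r=p_r^+-p_r^-,\qquad p_r(t)=t\,p_r^++(1-t)\,p_r^-.
$$
We allow $\delta_r=0$. The symbol has \emph{commuting jumps} if $p_r^+p_r^-=p_r^-p_r^+$ for every $r$.

For $M\in\N$ let $\Theta_M$ be the set of solutions modulo $2\pi$ of $e^{iM\theta}=1$, or of $e^{iM\theta}=-1$. If $\theta_r\in\Theta_M$, then $p(\theta_r)$ is taken to be one of $p_r^\pm$. These choices may depend on $M$. Define
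$$
\hat p_M(x)=\frac1M\sum_{\theta\in\Theta_M}p(\theta)e^{i\theta x},\qquad
\hat p_\infty(x)=\frac1{2\pi}\int_0^{2\pi}p(\theta)e^{i\theta x}\,d\theta .
$$
The block matrix $P_M=(\hat p_M(x-x'))$ is an orthogonal projection. Its indices run through $0,\dots,M-1$, or through $\Z$ if $M=\infty$. We write $\chi_X$ for multiplication by the indicator function of a set $X$. The two blocks are
\begin{equation}\label{blocks}
A=\{0,\dots,\ell_A-1\},\qquad B=\{\ell_A,\dots,\ell_A+\ell_B-1\},
\end{equation}
and the large parameter is
$$
L=\min\{\ell_A,\ \ell_B,\ M-\ell_A-\ell_B\}.
$$

Next we describe the states. On $k$ spins the Jordan-Wigner operators are
$$
w_{2j-1}=\sigma^3_1\cdots\sigma^3_{j-1}\sigma^1_j,\qquad w_{2j}=\sigma^3_1\cdots\sigma^3_{j-1}\sigma^2_j,\qquad 1\le j\le k.
$$
Let $\Ga$ be a $2k\times2k$ matrix with $0\le\Ga\le\one$ and $\Ga+\Ga^T=\one$. The \emph{quasi-free state with covariance} $\Ga$ is the density matrix $\rho$ with $\frac12\tr(\rho\, w_iw_j)=\Ga_{ij}$ whose odd moments vanish and whose even moments obey Wick's rule.

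Whenever we speak of entropies, we assume that $N$ is even and $P_M+P_M^T=\one$. This amounts to $p(\theta)+p(-\theta)^T=\one$ on $\Theta_M$, or almost everywhere if $M=\infty$. Each site carries $N/2$ spins, and $\rho$ is the quasi-free state whose covariance is the submatrix of $P_M$ indexed by $A\cup B$. This is the form of the reduced density matrix of a block in the ground state of a chain solvable by free fermions \cite{VLRK}. Put
$$
f_n(t)=\frac{\log\big(t^n+(1-t)^n\big)}{1-n},\qquad f_1(t)=-t\log t-(1-t)\log(1-t),
$$
and
\begin{equation}\label{kappa}
\kappa[f]=\frac1{4\pi^2}\sum_{r=1}^R\int_0^1\frac{\tr f(p_r(t))}{t(1-t)}\,dt .
\end{equation}

\begin{theorem}\label{main}
Let $p$ be a symbol, let $m,n>0$, and let $A,B$ be the blocks \eqref{blocks}. Let $\ell_A$, $\ell_B$ and $M\in\N\cup\{\infty\}$ vary in any way such that $L\to\infty$. Then $h_{m,n}$ converges to a finite constant $E_{m,n}$, which depends only on $m$, $n$ and the pairs $p_r^\pm$. Moreover,
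\begin{enumerate}
\item[(i)] if $p$ has commuting jumps, then
$$
E_{m,n}=\frac c6\Big(1+\frac1n\Big)\log(2m),\qquad\mbox{where}\quad c=\frac14\sum_{r=1}^R\rank\delta_r;
$$
\item[(ii)] for arbitrary jumps, $E_{1,n}=\kappa[f_n]\log2$.
\end{enumerate}
\end{theorem}

Chains of finite range have commuting jumps, and $c$ is their central charge (Example \ref{ex:finite}). Thus (i) contains \eqref{conj} and \eqref{conj.mn}. Part (ii) also covers long-range chains.

Theorem \ref{main} is a special case of a trace formula, which needs some more notation.

\begin{definition}
A continuous function $f$ on $[0,1]$ is \emph{admissible} if, for some $\vartheta\in(0,\pi/2)$ and $\alpha\in(0,1)$, it extends analytically to the lens $|\arg\frac z{1-z}|<\vartheta$ and satisfies $|f(z)-f(0)|\le C|z|^\alpha$ and $|f(z)-f(1)|\le C|1-z|^\alpha$ there.
\end{definition}

The functions $f_n$ are admissible, and so are
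$$
u(t)=\frac{t^m}{t^m+(1-t)^m},\qquad v(t)=\sqrt{u(t)(1-u(t))}=\frac{(t(1-t))^{m/2}}{t^m+(1-t)^m}.
$$
Fix $m>0$ and an admissible $f$ with $f(0)=f(1)=0$. Let $P,a,b$ be orthogonal projections on a Hilbert space with $ab=0$. Put $e=a+b$ and $\Ga=ePe$, and on the direct sum of two copies of the space define
\begin{equation}\label{doubled}
\hG=\begin{pmatrix}u(\Ga)& i\,v(\Ga)\\ -i\,v(\Ga)& e-u(\Ga)\end{pmatrix},\qquad
\Ga_0=\begin{pmatrix}\Ga&0\\0&e-\Ga\end{pmatrix}.
\end{equation}
The operator $\hG$ is an orthogonal projection. With $a$ and $b$ acting on both copies, let
\begin{equation}\label{Delta}
\cI(X)=f(aXa)+f(bXb)-f(X),\qquad \Delta(P,a,b)=\cI(\hG)-\cI(\Ga_0).
\end{equation}

\begin{theorem}\label{main.trace}
Let $p$ be a symbol and let $A,B$ be the blocks \eqref{blocks}. As $L\to\infty$, the number $\frac14\tr\Delta(P_M,\chi_A,\chi_B)$ converges to a finite constant $E[f]$, which depends only on $m$, $f$ and the pairs $p_r^\pm$. If $m=1$ or if $p$ has commuting jumps, then
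\begin{equation}\label{E.val}
E[f]=\kappa[f]\log(2m).
\end{equation}
\end{theorem}

Our last result concerns separated blocks. We still take $\rho$ to be the quasi-free state with the submatrix of $P_\infty$ as covariance. It is now the reduced state of the fermions, which for separated blocks differs from that of the spins.

\begin{theorem}\label{main.sep}
Let $M=\infty$, $A=\Z\cap[La_1,La_2)$ and $B=\Z\cap[Lb_1,Lb_2)$, where $a_1<a_2<b_1<b_2$. As $L\to\infty$, both $S^R_{m,n}$ and $I_n$ have finite limits. They depend on the endpoints only through
$$
\eta=\frac{(a_2-a_1)(b_2-b_1)}{(b_1-a_1)(b_2-a_2)},
$$
and their difference tends to $2E_{m,n}$ as $\eta\to1$.
\end{theorem}

\begin{remark}
For commuting jumps the limit of $I_1$ is the continuum trace evaluated in \cite{CH,LX18}, namely $-\frac c3\log(1-\eta)$. Hence the limit of $S^R_{1,1}$ equals $\frac c3\log\frac4{1-\eta}+o(1)$ as $\eta\to1$. This is the short-distance law predicted in \cite{DF} and examined numerically in \cite{BC}.
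\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to one-particle operators}

The following formulas are known for fermions \cite{BC}, and the passage to spins is as in \cite{PP}. We include a proof.

\begin{proposition}\label{p:reduce}
Let $\rho$ be the quasi-free state of $k$ spins with covariance $\Ga$. Let $A$ consist of the first $k_A$ spins and $B$ of the others, and let $a,b$ be the corresponding coordinate projections on $\C^{2k}$. Then, with $f=f_n$,
$$
S^R_{m,n}=\tfrac14\tr\cI(\hG),\qquad I_n=\tfrac14\tr\cI(\Ga_0).
$$
\end{proposition}

\begin{proof}
A real orthogonal change of the $w_j$ turns $\Ga$ into a direct sum of $2\times2$ blocks with eigenvalues $t_i,1-t_i$. If $d_i$ is the annihilation operator formed from the $i$th pair of new generators, then
$$
\rho=\prod_{i=1}^k\big(t_i\,d_i^*d_i+(1-t_i)\,d_id_i^*\big).
$$
Therefore
\begin{equation}\label{entropy}
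S_n(\rho)=\tfrac12\tr f_n(\Ga).
\end{equation}
Since $\rho$ is even, $\rho_A$ and $\rho_B$ are quasi-free, with the diagonal blocks of $\Ga$ as covariances. The formula for $I_n$ follows from \eqref{entropy} and $f_n(t)=f_n(1-t)$.

With $u_i=u(t_i)$, the normalized operator $\rho^{m/2}$ is
$$
\sigma=\prod_{i=1}^k\big(\sqrt{u_i}\,d_i^*d_i+\sqrt{1-u_i}\,d_id_i^*\big).
$$
Regard it as a unit vector in the space $\cM$ of all operators on the $k$ spins. Let $\tau$ be the automorphism with $\tau(w_j)=-w_j$. The maps
$$
W_jX=w_jX,\qquad W_j'X=i\,\tau(X)w_j
$$
are $4k$ anticommuting selfadjoint unitaries on $\cM$. The relations $\sqrt{1-u_i}\,d_i\sigma=\sqrt{u_i}\,\sigma d_i$ and their adjoints show that $2k$ independent linear combinations of these maps annihilate $\sigma$. So $\sigma$ is a Fock vacuum for them, and its vector state is quasi-free. A computation on each pair of generators gives
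$$
\tfrac12\tr(\sigma^2w_iw_j)=u(\Ga)_{ij},\qquad \tfrac12\tr(\sigma w_i\sigma w_j)=v(\Ga)_{ij}.
$$
As $W_i'W_j'\sigma=\sigma w_jw_i$, the covariance of this vector state is $\hG$.

Let $w_S$ and $w_T$ run through the ordered monomials in the generators of $A$ and of $B$. Identifying $w_Sw_T$ with $w_S\otimes w_T$ writes $\cM$ as a tensor product. The $4k_A$ maps $W_j,W_j'$ that belong to $A$ act on the first factor only, and they generate all operators on it because its dimension is $2^{2k_A}$. By \eqref{entropy}, the R\'enyi entropy of $\sigma$ for this factorization is $\frac12\tr f_n(a\hG a)$.

As an operator on $\cH_A\otimes\cH_B$, the monomial $w_Sw_T$ equals $w_SZ^{|T|}\otimes w^B_T$. Here $Z$ is the product of the $\sigma^3$ in $A$, and $w^B_T$ is formed from the Jordan-Wigner operators of $B$ alone. Only terms with $|S|\equiv|T|\pmod 2$ occur in $\sigma$, and $w_S\mapsto w_SZ^{|S|}$ is unitary. Hence the two factorizations give the same Schmidt coefficients, and $S^R_{m,n}=\frac12\tr f_n(a\hG a)$.

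Finally, $a\hG a$ and $\hG a\hG$ have the same nonzero eigenvalues, the same holds for $b$, and $\hG a\hG+\hG b\hG=\hG$. Thus $\tr f_n(a\hG a)=\tr f_n(b\hG b)$, while $f_n(\hG)=0$.
\end{proof}

\subsection{An algebra of operator sequences}\label{sec:algebra}

The next definitions adapt the sequence algebras used for finite sections of Toeplitz operators \cite[Ch.~7]{BS06}. We write $\|X\|_q^q=\sum_js_j(X)^q$, where the $s_j(X)$ are the singular values, and recall that $\|X+Y\|_q^q\le\|X\|_q^q+\|Y\|_q^q$ for $0<q\le1$.

Let $\cH_L$ and $\cH$ be Hilbert spaces, with $L$ running through a sequence. Let $V_L:\cH\to\cH_L$ be uniformly bounded operators such that
\begin{equation}\label{VV}
V_L^*V_L\to\one\quad\mbox{weakly.}
\end{equation}
Denote by $\cA$ the set of uniformly bounded sequences $(X_L)$ of operators on $\cH_L$ for which there is a bounded operator $X$ on $\cH$ with
$$
\|X_LV_L\psi-V_LX\psi\|+\|X_L^*V_L\psi-V_LX^*\psi\|\to0,\qquad\psi\in\cH .
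$$
We call $X$ the \emph{limit} of the sequence. It is unique by \eqref{VV}. The set $\cA$ is a unital $*$-algebra, and the limit is a $*$-homomorphism. By polynomial approximation, the limit also respects continuous functions of selfadjoint elements.

Let $\cJ$ consist of the sequences in $\cA$ for which
\begin{itemize}
\item[(a)] $\|X_L-V_LXV_L^*\|\to0$,
\item[(b)] $\|X\|_q+\sup_L\|X_L\|_q<\infty$ for every $q>0$.
\end{itemize}
We use the same notation for $2\times2$ operator matrices, with $V_L\oplus V_L$ in place of $V_L$.

\begin{lemma}\label{l:ideal}
The set $\cJ$ is a two-sided $*$-ideal of $\cA$. If $(X_L)\in\cJ$ has the limit $X$, then $\tr X_L\to\tr X$.
\end{lemma}

\begin{proof}
Clearly $\cJ$ is a linear space closed under adjoints. Let $(Y_L)\in\cA$ have the limit $Y$. Since $X$ is compact, $\|(Y_LV_L-V_LY)X\|\to0$. This gives (a) for $(Y_LX_L)$, and (b) is immediate.

For $G_L=X_L-V_LXV_L^*$ we have $\|G_L\|_1\le\|G_L\|^{1/2}\|G_L\|_{1/2}^{1/2}\to0$. Moreover, $\tr(V_LXV_L^*)=\tr(XV_L^*V_L)\to\tr X$ by \eqref{VV}.
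\end{proof}

The next lemma deals with the singularities at $0$ and $1$. More general estimates of this kind are due to Sobolev \cite{So}. For admissible functions there is a short direct argument.

\begin{lemma}\label{l:function}
Let $X,X',\Phi\in\cA$ with $0\le X,X'\le\one$, and let $g$ be admissible. If $\Phi X-X'\Phi\in\cJ$, then $\Phi g(X)-g(X')\Phi\in\cJ$.
\end{lemma}

\begin{proof}
For polynomials this follows from Lemma \ref{l:ideal}. Property (a) survives uniform approximation of $g$, so only (b) has to be proved. After subtracting a linear function we may assume $g(0)=g(1)=0$. The estimates below apply to each term of the sequences and to the limits, with constants independent of $L$.

Let $\Sigma$ be the boundary of the lens of angle $\vartheta/2$. It meets the real axis at nonzero angles. We can therefore cut $\Sigma\setminus\{0,1\}$ into arcs $\Sigma_j$ of length at most $d_j/2$, where $d_j=\dist(\Sigma_j,[0,1])$, in such a way that $\sum_jd_j^\eps<\infty$ for all $\eps>0$. On $\Sigma_j$ we have $|g|\le Cd_j^\alpha$. Cauchy's formula is valid on all of $[0,1]$ and gives the norm convergent series
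$$
\Phi g(X)-g(X')\Phi=\sum_jG_j,\qquad
G_j=\frac1{2\pi i}\int_{\Sigma_j}g(z)\Big(\Phi(z-X)^{-1}-(z-X')^{-1}\Phi\Big)dz,
$$
with $\|G_j\|\le Cd_j^\alpha$.

Put $W=\Phi X-X'\Phi$. The bracket equals $(z-X')^{-1}W(z-X)^{-1}$. Expanding both resolvents about a point $z_j\in\Sigma_j$ we get
$$
G_j=\sum_{k,l\ge0}\beta_{jkl}\,(z_j-X')^{-k-1}W(z_j-X)^{-l-1},\qquad|\beta_{jkl}|\le Cd_j^{1+\alpha}(d_j/2)^{k+l}.
$$
Hence $\|G_j\|_{q'}\le C_{q'}d_j^{\alpha-1}\|W\|_{q'}$ for $0<q'\le1$. Given $0<q\le1$, take $q'=\alpha q/2$. Then
$$
\|G_j\|_q^q\le\|G_j\|^{q-q'}\|G_j\|_{q'}^{q'}\le Cd_j^{\alpha q/2},
$$
and summation over $j$ proves (b).
\end{proof}

\subsection{Pure jump operators}\label{sec:pure}

Let $\Pi_+$ be the projection of $L^2(\R)$ onto positive frequencies,
$$
(\Pi_+\psi)(x)=\frac12\psi(x)+\frac i{2\pi}\,\mathrm{p.v.}\!\int_\R\frac{\psi(x')}{x-x'}\,dx'.
$$
To the jumps of $p$ we attach the orthogonal projections
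\begin{equation}\label{Pi}
\Pi_r=\Pi_+\otimes p_r^++(\one-\Pi_+)\otimes p_r^-,\qquad\Pi=\Pi_1\oplus\dots\oplus\Pi_R .
\end{equation}
The group $SL(2,\R)$ acts by the unitary operators $\psi(x)\mapsto(\gamma x+\delta)^{-1}\psi\big(\frac{\alpha x+\beta}{\gamma x+\delta}\big)$, which commute with $\Pi_+$. We may therefore move arcs of the circle $\R\cup\{\infty\}$ by M\"obius maps.

Let $(U\psi)(y)=e^{y/2}(\psi(e^y),\psi(-e^y))$. The first row of $U\Pi_+U^*-\frac12\one$ consists of the convolutions with $i/(4\pi\sinh\frac y2)$ and $i/(4\pi\cosh\frac y2)$. Their Fourier transforms are $\frac12\tanh\pi\xi$ and $i/(2\cosh\pi\xi)$. The second row has the same kernels in reverse order and with opposite sign. With $D=-i\,d/dy$ and $t(\xi)=(1+e^{-2\pi\xi})^{-1}$ we obtain
\begin{equation}\label{Mellin}
U\Pi_rU^*=\begin{pmatrix}p_r(t)& i\sqrt{t(1-t)}\,\delta_r\\ -i\sqrt{t(1-t)}\,\delta_r& p_r(1-t)\end{pmatrix},\qquad t=t(D).
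\end{equation}
We also need the elementary identities
\begin{equation}\label{two.proj}
p_r(t)\big(\one-p_r(t)\big)=t(1-t)\,\delta_r^2,\qquad \delta_r\,p_r^\pm=(\one-p_r^\mp)\,\delta_r .
\end{equation}
The second implies that $\delta_r^2$ commutes with $p_r^\pm$.

The scalar case of the following lemma is classical; see \cite{KP,CH}.

\begin{lemma}\label{l:density}
Let $J\subset\R\cup\{\infty\}$ be an open arc with distinct endpoints $\alpha,\beta$, and let $Z\subset J$ be compact. Let $f$ be admissible with $f(0)=f(1)=0$. Then $\chi_Zf(\chi_J\Pi\chi_J)\chi_Z$ is trace class, and its trace is
$$
\kappa[f]\int_Z\Big|\frac1{x-\alpha}-\frac1{x-\beta}\Big|\,dx,
$$
where a term with an infinite endpoint is omitted.
\end{lemma}

\begin{proof}
Both sides are M\"obius invariant, so let $J=(0,\infty)$. The measure in the integral is then $dy$, where $x=e^y$. By \eqref{Mellin}, $f(\chi_J\Pi\chi_J)$ becomes $F(D)$ with $F(\xi)=\bigoplus_rf(p_r(t(\xi)))$. By \eqref{two.proj}, each eigenvalue $s$ of $p_r(t)$ satisfies $s(1-s)\le t(1-t)$, so $F$ decays exponentially. Hence the compression of $F(D)$ to a set of finite measure is a product of two Hilbert-Schmidt operators. Its trace is the measure of the set times $\frac1{2\pi}\int\tr F(\xi)\,d\xi$. This factor equals $\kappa[f]$ because $dt=2\pi t(1-t)\,d\xi$.
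\end{proof}

\begin{lemma}\label{l:sep.cont}
Let $X$ be a bounded interval and let $Y\subset\R$ be a measurable set at positive distance from $X$. Then $\|\chi_X\Pi\chi_Y\|_q<\infty$ for all $q>0$.
\end{lemma}

\begin{proof}
Fix $K\in\N$ and cut $X$ into $k$ equal pieces. On each piece replace $(x-x')^{-1}$ by its Taylor polynomial of degree $K-1$ in $x$. The new operator has rank $O(k)$, and the error has Hilbert-Schmidt norm $O(k^{-K})$. So the singular values are $O(j^{-K})$ for every $K$.
\end{proof}

\section{Trace asymptotics: Localization and the limiting operator}\label{sec:first}

\subsection{A localization theorem for three projections}

The operator \eqref{Delta} vanishes as soon as one of the three parties is absent:
\begin{equation}\label{vanish}
\Delta(P,0,b)=\Delta(P,a,0)=\Delta(P,a,\one-a)=0.
\end{equation}
In the first two cases $\cI(\hG)=\cI(\Ga_0)=0$. In the third, $\Ga=P$ is a projection and thus $\hG=\Ga_0$. No point of a chain is close to all three parties, and the next theorem draws the consequence.

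\begin{theorem}\label{t:loc}
Let $P,\chi_1,\chi_2,\chi_3\in\cA$ be orthogonal projections with $\chi_1+\chi_2+\chi_3=\one$. Suppose that there are selfadjoint $\varphi_1,\varphi_2,\varphi_3\in\cA$ with sum $\one$ such that
$$
\varphi_j\chi_j=0,\qquad\varphi_jP\chi_j\in\cJ,\qquad j=1,2,3 .
$$
Then $\Delta(P,\chi_1,\chi_2)\in\cJ$. In particular, its traces converge to the trace of the operator $\Delta$ formed from the limits of $P,\chi_1,\chi_2$. If $\varphi_3=0$, the same holds for $\cI(\hG)$ and $\cI(\Ga_0)$ separately.
\end{theorem}

\begin{proof}
Put $Q=\one-P$ and
$$
\Phi_j=P\varphi_jP+Q\varphi_jQ .
$$
These elements are selfadjoint, commute with $P$, and add up to $\one$. By assumption,
\begin{equation}\label{kill}
\Phi_j\chi_j=(P-Q)\varphi_jP\chi_j\in\cJ .
\end{equation}
We claim that $\chi_i\Phi_j\chi_k\in\cJ$ whenever $i\ne k$. For $j\in\{i,k\}$ this follows from \eqref{kill} and its adjoint. For the remaining $j$ we have
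$$
\chi_i\Phi_j\chi_k=-\chi_i\Phi_i\chi_k-\chi_i\Phi_k\chi_k\in\cJ .
$$
Consequently each $\Phi_j$ commutes with each $\chi_i$ modulo $\cJ$.

Write $X\sim_jX'$ if $\Phi_jX-X'\Phi_j\in\cJ$. This relation is preserved by sums, by products and by the formation of $2\times2$ matrices. By Lemma \ref{l:function} it is also preserved by admissible functions of elements between $0$ and $\one$. We have $P\sim_jP$ for all $j$, and by the above,
$$
(\chi_1,\chi_2)\sim_1(0,\chi_2),\qquad(\chi_1,\chi_2)\sim_2(\chi_1,0),\qquad(\chi_1,\chi_2)\sim_3(\chi_1,\one-\chi_1).
$$
The element $\Delta=\Delta(P,\chi_1,\chi_2)$ is built from its arguments by the operations just listed. Hence \eqref{vanish} gives $\Delta\sim_j0$, that is, $\Phi_j\Delta\in\cJ$. Summing over $j$ we obtain $\Delta\in\cJ$, and Lemma \ref{l:ideal} gives the convergence of the traces.

If $\varphi_3=0$, then $\Phi_1+\Phi_2=\one$. Only the first two cases of \eqref{vanish} are then needed, and they hold for $\cI(\hG)$ and $\cI(\Ga_0)$ separately.
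\end{proof}

\subsection{An operator trace identity}

We now evaluate the trace for the pure jump operator. The computation rests on the fact that the purification \eqref{doubled} of a half-line is the whole line. This is the one-particle form of the geometric picture used in \cite{DF}. The identities \eqref{two.proj} show that it persists for noncommuting jumps.

\begin{proposition}\label{p:value}
Let three distinct points cut $\R\cup\{\infty\}$ into three arcs, and let $A,B$ be two of them. Then $\Delta(\Pi,\chi_A,\chi_B)$ is trace class, and
$$
E[f]:=\tfrac14\tr\Delta(\Pi,\chi_A,\chi_B)
$$
does not depend on the arcs. If $m=1$ or if the jumps commute, then $E[f]=\kappa[f]\log(2m)$.
\end{proposition}

\begin{proof}
The operator $\Delta$ is symmetric in $a$ and $b$. By M\"obius covariance, all choices of the arcs therefore give unitarily equivalent operators. Take first $A=(-2,0)$ and $B=(0,2)$. Apply Theorem \ref{t:loc} to constant sequences, with $V_L=\one$ and with $\varphi_1,\varphi_2,\varphi_3$ the indicator functions of $(1,\infty)$, $(-\infty,-1)$ and $[-1,1]$. Its assumptions hold by Lemma \ref{l:sep.cont}, so $\Delta$ is trace class.

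For the evaluation take $A=(0,1)$ and $B=(1,\infty)$. We may treat one $r$ at a time, and we write $\kappa$ for its contribution to \eqref{kappa}. The subspace $\ker\delta_r$ reduces $p_r^\pm$. On it $\Pi_r$ is a constant projection, which contributes neither to $\Delta$ nor to $\kappa$. So assume that $\delta_r$ is invertible and put $S=\sgn\delta_r$. By \eqref{two.proj},
$$
S\,p_r(1-t)\,S=\one-p_r(t),\qquad\sqrt{t(1-t)}\;\delta_rS=\sqrt{p_r(t)(\one-p_r(t))}.
$$
In the variable $y=\log x$ on $A\cup B$ we have $\Ga=p_r(t(D))$, $a=\chi_{\{y<0\}}$ and $b=\chi_{\{y>0\}}$.

Let $m=1$. Comparing \eqref{doubled} with \eqref{Mellin}, we see that conjugation by the unitary operator $\diag(\one,S)\,U$ has the effect
\begin{gather*}
\Pi_r\mapsto\hG,\qquad\chi_{\{x>0\}}\Pi_r\chi_{\{x>0\}}+\chi_{\{x<0\}}\Pi_r\chi_{\{x<0\}}\mapsto\Ga_0,\\
\chi_{\{|x|<1\}}\mapsto a,\qquad\chi_{\{|x|>1\}}\mapsto b .
\end{gather*}
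Every term of $\Delta$ is thus covered by Lemma \ref{l:density}. In the variable $y=\log|x|$, the density in that lemma is
\begin{itemize}
\item $1/\sinh|y|$ for the two arcs $|x|<1$ and $|x|>1$,
\item $1/(1-e^{-|y|})$ for the four arcs with endpoints $0,\pm1,\infty$,
\item $1$ for the two half-lines.
\end{itemize}
Each $y$ corresponds to two points $x$. Hence, for $Z=\{\eps\le|y|\le1/\eps\}$,
\begin{equation}\label{local}
\tr\big(\chi_Z\,\cI(\hG)\,\chi_Z\big)=2\kappa\int_Z\frac{dy}{\sinh|y|},\qquad
\tr\big(\chi_Z\,\cI(\Ga_0)\,\chi_Z\big)=2\kappa\int_Z\frac{dy}{e^{|y|}-1}.
\end{equation}

Now let $m$ be arbitrary and let $p_r^\pm$ commute. Then $p_r^-=\one-p_r^+$, so $\Ga$ is a direct sum of copies of $t(D)$ and $t(-D)$. Since $u(t(\xi))=t(m\xi)$, the operator $\hG$ arises from the one for $m=1$ on replacing $D$ by $mD$. This is a dilation of $y$, which preserves $a$ and $b$. The first integral in \eqref{local} is therefore taken over $Z/m$, and the second is unchanged.

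Since $\Delta$ is trace class, we may let $\eps\to0$ in both cases. We find
$$
\tr\Delta=4\kappa\lim_{\eps\to0}\Big(\log\coth\frac\eps{2m}+\log(1-e^{-\eps})\Big)=4\kappa\log(2m).
$$
Summation over $r$ completes the proof.
\end{proof}

\section{Derivation of the asymptotics on the lattice}\label{sec:final}

\subsection{Two auxiliary results}\label{sec:scaling}

Consider a sequence of pairs $(L,M)$ with $L\to\infty$ and $M/L\to\lambda\in[3,\infty]$. Index $P_M$ by $\Omega_L=\Z\cap[-M/2,M/2)$, and put
$$
\Omega=(-\lambda/2,\lambda/2),\qquad\cH_L=\ell^2(\Omega_L)^N,\qquad\cH=\big(L^2(\Omega)^N\big)^R .
$$
If $M=\infty$, let $\theta_{r,L}=\theta_r$. Otherwise let $\theta_{r,L}$ be the midpoint of the two consecutive points of $\Theta_M$ between which $p$ passes from its left to its right branch at $\theta_r$. Extend functions on $\Omega$ by zero and define
\begin{equation}\label{VL}
(V_L\psi)(x)=\sum_{r=1}^Re^{i\theta_{r,L}x}\,\sqrt L\int_{x/L}^{(x+1)/L}\psi_r(s)\,ds,\qquad x\in\Omega_L .
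\end{equation}
Each summand is a contraction on $L^2(\R)^N$.

Let $\nu_\lambda$ be the measure with mass $1/\lambda$ at each odd multiple of $\pi/\lambda$, and let $d\nu_\infty=d\xi/2\pi$. The Fourier transform $\hat\psi(\xi)=\int\psi(s)e^{-i\xi s}ds$ maps $L^2(\Omega)$ unitarily onto $L^2(\nu_\lambda)$. The projection onto $\xi>0$ is $\frac12\one$ plus the principal value operator with kernel
$$
\frac i{2\pi\,d_\lambda(s-s')},\qquad\mbox{where}\quad d_\lambda(s)=\frac\lambda\pi\sin\frac{\pi s}\lambda,\quad d_\infty(s)=s .
$$
Define $\Pi^\lambda$ by \eqref{Pi} with this projection in place of $\Pi_+$. For $\lambda<\infty$, the substitution $x=\tan(\pi s/\lambda)$ satisfies $\sqrt{x'(s)x'(s')}/(x(s)-x(s'))=1/d_\lambda(s-s')$. It therefore transforms $\Pi^\lambda$ unitarily into $\Pi=\Pi^\infty$.

We say that sets $X_L\subset\Omega_L$ \emph{converge} to $X\subset\Omega$ if $\chi_{X_L}(\lfloor Ls\rfloor)\to\chi_X(s)$ for almost all $s$.

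\begin{lemma}\label{l:strong}
The operators \eqref{VL} satisfy \eqref{VV}, and $(P_M)\in\cA$ with limit $\Pi^\lambda$. If $X_L$ converges to $X$, then $(\chi_{X_L})\in\cA$ with limit $\chi_X$.
\end{lemma}

\begin{proof}
Let $\psi$ have a single nonzero component $\psi_r$, continuous and compactly supported in $\Omega$. At the point $\theta=\theta_{r,L}+\xi/L$ we have, for large $L$,
$$
\frac1{\sqrt L}\sum_x(V_L\psi)(x)e^{-i\theta x}=\int\psi_r(s)e^{-i\xi\lfloor Ls\rfloor/L}ds,
$$
which tends to $\hat\psi_r(\xi)$ locally uniformly in $\xi$. In the variable $\xi$, the Plancherel measure of $\cH_L$ multiplied by $L$ is $\nu_{M/L}$, restricted to a period. It converges vaguely to $\nu_\lambda$, which has no atom at $0$.

We have $\|V_L\psi\|^2\le\|\psi\|^2=\int|\hat\psi_r|^2d\nu_\lambda$. Hence the upper limit of the contribution of $|\xi|>T$ to $\|V_L\psi\|^2$ tends to zero as $T\to\infty$. In particular, different values of $r$ do not interact in the limit. For $|\xi|\le T$, the symbol tends to $p_r^+$ or $p_r^-$ according to the sign of $\xi$. By Parseval's formula and density,
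$$
V_L^*V_L\to\one,\qquad V_L^*P_MV_L\to\Pi^\lambda\qquad\mbox{weakly.}
$$
Since $P_M$ and $\Pi^\lambda$ are orthogonal projections, expanding the square now gives $\|P_MV_L\psi-V_L\Pi^\lambda\psi\|^2\to0$ for all $\psi\in\cH$.

The last assertion follows from $\chi_{X_L}V_L\psi=V_L\big(\chi_{X_L}(\lfloor L\,\cdot\rfloor)\psi\big)$ and dominated convergence.
\end{proof}

\begin{lemma}\label{l:sep}
Let $X_L,Y_L\subset\Omega_L$ converge to $X,Y$. Suppose that, for some constant $C_0$, each $X_L$ is an interval of integers in $[-C_0L,C_0L]$, and that
$$
L/C_0\le|x-x'|\le5M/6\qquad\mbox{for all }x\in X_L,\ x'\in Y_L .
$$
Then $(\chi_{X_L}P_M\chi_{Y_L})\in\cJ$.
\end{lemma}

\begin{proof}
We first expand $\hat p_M(x)$ for $1\le|x|\le5M/6$. Let $M<\infty$ and $\eps=2\pi/M$. On each arc of smoothness let $g$ be a smooth extension of $p$, and let $\theta'$ and $\theta''$ be the first and last points of $\Theta_M$ on the arc. Summation by parts gives
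\begin{multline*}
(1-e^{i\eps x})\sum_{\theta=\theta'}^{\theta''}g(\theta)e^{i\theta x}
=g(\theta'-\eps)e^{i\theta'x}-g(\theta'')e^{i(\theta''+\eps)x}\\
+\eps\sum_{\theta=\theta'}^{\theta''}\frac{g(\theta)-g(\theta-\eps)}\eps\,e^{i\theta x}.
\end{multline*}
Both $\theta'$ and $\theta''+\eps$ are of the form $\theta_{r,L}+\eps/2$, and the difference quotient is smooth uniformly in $M$. Put
$$
\omega(x)=\frac{\eps}{1-e^{i\eps x}}=\frac{ie^{-i\eps x/2}}{d_M(x)} .
$$
Fix $K\in\N$ and apply the formula $K+1$ times. The result is
\begin{equation}\label{expand}
\hat p_M(x)=\sum_{r=1}^Re^{i\theta_{r,L}x}F_r(x)+O(|x|^{-K-1}),\qquad
F_r(x)=\frac{e^{i\eps x/2}}{2\pi}\sum_{j=1}^K\beta_{rj}\,\omega(x)^j,
\end{equation}
with uniformly bounded matrices $\beta_{rj}$ and $\beta_{r1}=\delta_r+O(1/M)$. For $M=\infty$, integration by parts gives \eqref{expand} with $\eps=0$ and $\omega(x)=i/x$. For real $x$ in our range we have, uniformly in $M$,
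\begin{equation}\label{F.est}
F_r(x)=\frac{i\,\delta_r}{2\pi\,d_M(x)}+O(|x|^{-2}),\qquad F_r^{(K)}(x)=O(|x|^{-K-1}).
\end{equation}

To prove (a), insert the first formula of \eqref{F.est} into \eqref{expand}. The errors contribute an operator of Hilbert-Schmidt norm $O(1/L)$. The main term is $V_LG_LV_L^*$, with $V_L$ acting on functions on $\R$, where $G_L$ is the direct sum over $r$ of the integral operators with kernels
$$
\chi_{X_L}(\lfloor Ls\rfloor)\,\frac{iL\,\delta_r}{2\pi\,d_M(\lfloor Ls\rfloor-\lfloor Ls'\rfloor)}\,\chi_{Y_L}(\lfloor Ls'\rfloor).
$$
These kernels vanish for $|s|>C_0+1$ and are bounded by $C/(1+|s'|)$. By dominated convergence, $G_L\to\chi_X\Pi^\lambda\chi_Y$ in Hilbert-Schmidt norm.

To prove (b), let $1\le k\le L$ and cut $X_L$ into at most $k$ pieces of diameter $O(L/k)$. On each piece replace $F_r(x-x')$ by its Taylor polynomial of degree $K-1$ in $x$, and drop the remainder in \eqref{expand}. The new operator has rank at most $kKRN$. The entries of the error are $O\big((L/k)^K|x-x'|^{-K-1}\big)$, so its Hilbert-Schmidt norm is $O(k^{-K})$. Since $\chi_{X_L}P_M\chi_{Y_L}$ has rank $O(L)$, its singular values are $O(j^{-K})$ uniformly in $L$. The same bound for $\chi_X\Pi^\lambda\chi_Y$ follows as in Lemma \ref{l:sep.cont}. As $K$ is arbitrary, (b) holds.
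\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main.trace}]
Let $E[f]$ be the constant in Proposition \ref{p:value}. It suffices to show that every sequence of configurations with $L\to\infty$ has a subsequence along which the traces tend to $4E[f]$.

Regard $A$, $B$ and their complement as three arcs of a circle, which for $M=\infty$ passes through infinity. Let $X_1$ be a shortest arc, $X_2$ its right neighbour, and $X_3$ its left neighbour. Relabel the sites so that they form $\Omega_L$ and $X_1=\Z\cap[-L/2,L/2)$. Since $\hat p_M(x+M)=\pm\hat p_M(x)$, this only conjugates $P_M$ by a diagonal matrix of signs, and the trace is unchanged.

Pass to a subsequence along which the assignment of $A,B$ to the $X_j$ is constant, $M/L\to\lambda\in[3,\infty]$, and the common endpoint of $X_2$ and $X_3$, divided by $L$, converges in $[-\infty,\infty]$. The last limit has modulus at least $3/2$. Hence the $X_j$ converge to three arcs with distinct endpoints on the circle obtained by joining the ends of $\Omega$.

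Let $\varphi_j$ be the indicator function of $Y_j$, where
$$
Y_2=\Z\cap[-L,0),\qquad Y_3=\Z\cap[0,L),\qquad Y_1=\Omega_L\setminus(Y_2\cup Y_3).
$$
Since all three arcs have at least $L$ sites, the distance between $X_j$ and $Y_j$ is at least $L/2$. In each of these three pairs one set is an interval in $[-L,L]$, so points of the two sets differ by at most $L+M/2\le5M/6$. Lemma \ref{l:sep}, with adjoints taken where necessary, gives $(\varphi_jP_M\chi_{X_j})\in\cJ$.

By Lemma \ref{l:strong}, all assumptions of Theorem \ref{t:loc} hold, and they are symmetric in the three indices. The traces therefore converge to the trace of the operator $\Delta$ formed from $\Pi^\lambda$ and two of the limiting arcs. After transforming $\Pi^\lambda$ into $\Pi$, Proposition \ref{p:value} identifies this trace as $4E[f]$ and gives \eqref{E.val}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{p:reduce}, $h_{m,n}=\frac14\tr\Delta(P_M,\chi_A,\chi_B)$ with $f=f_n$. Theorem \ref{main.trace} gives the convergence, with $E_{m,n}=E[f_n]$, and also (ii).

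If the jumps commute, then $p_r(t)$ has $\rank\delta_r$ eigenvalues equal to $t$ or $1-t$, and the others are $0$ or $1$. The substitution $t=(1+e^{-s})^{-1}$ gives
$$
\int_0^1\frac{f_n(t)\,dt}{t(1-t)}=\frac2{1-n}\int_0^\infty\Big(\log(1+e^{-ns})-n\log(1+e^{-s})\Big)ds=\frac{\pi^2}6\Big(1+\frac1n\Big),
$$
and the result extends to $n=1$ by continuity. Thus $\kappa[f_n]=\frac c6(1+\frac1n)$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.sep}]
Use Section \ref{sec:scaling} with $M=\lambda=\infty$. Let $\chi_1=\chi_A$ and $\chi_2=\chi_B$. Let $\varphi_1$ be the indicator function of $x\ge L(a_2+b_1)/2$, and put $\varphi_2=\one-\varphi_1$ and $\varphi_3=0$. By Lemmas \ref{l:strong} and \ref{l:sep}, Theorem \ref{t:loc} applies. With Proposition \ref{p:reduce} it shows that $S^R_{m,n}$ and $I_n$ converge to $\frac14\tr\cI(\hG)$ and $\frac14\tr\cI(\Ga_0)$, formed from $\Pi$ and the intervals $(a_1,a_2)$, $(b_1,b_2)$. By M\"obius covariance these numbers depend only on $\eta$.

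To study $\eta\to1$ we may take the intervals $A=(-T,-1)$ and $B=(1,T)$, for which $\eta=(T-1)^2/(T+1)^2$. Let $T\to\infty$ along any sequence with $T>4$. We use Section \ref{sec:algebra} again, now with $\cH_T=(L^2(\R)^N)^R$, with two copies of this space as $\cH$, and with
$$
V_T(\psi,\psi')(x)=\psi(x)+T^{-1/2}\psi'(x/T).
$$
The dilations commute with $\Pi$ and tend weakly to zero. Hence \eqref{VV} holds, and $\Pi,\chi_A,\chi_B$ belong to $\cA$ with the limits
$$
\Pi\oplus\Pi,\qquad\chi_{(-\infty,-1)}\oplus\chi_{(-1,0)},\qquad\chi_{(1,\infty)}\oplus\chi_{(0,1)} .
$$
Each of the two summands is a configuration as in Proposition \ref{p:value}.

Let $\varphi_1$ be the indicator function of $(0,2)\cup(T/2,\infty)$, let $\varphi_2(x)=\varphi_1(-x)$, and let $\varphi_3$ be the indicator function of $2\le|x|\le T/2$. With $\chi_3=\one-\chi_A-\chi_B$ we have
\begin{align*}
\varphi_1\Pi\chi_A&=\Big(\chi_{(0,2)}\Pi\chi_{(-\infty,-1)}+\chi_{(T/2,\infty)}\Pi\chi_{(-T,0)}\Big)\chi_A,\\
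\varphi_3\Pi\chi_3&=\varphi_3\Big(\chi_{\{|x|>2\}}\Pi\chi_{(-1,1)}+\chi_{(-T/2,T/2)}\Pi\chi_{\{|x|>T\}}\Big),
\end{align*}
and a similar formula for $\varphi_2\Pi\chi_B$. Each bracket equals $V_T(G\oplus G')V_T^*$, where $G$ and $G'$ do not depend on $T$ and lie in all Schatten classes by Lemma \ref{l:sep.cont}. So the brackets belong to $\cJ$. Theorem \ref{t:loc} and Proposition \ref{p:value} now give $\frac14\tr\Delta(\Pi,\chi_A,\chi_B)\to2E[f_n]$.
\end{proof}

\subsection{Remaining questions}

The prediction \eqref{conj} is also made for interacting chains such as the XXZ chain. Proposition \ref{p:reduce} has no counterpart there, and our proof says nothing about them. Nor does it reach the second invariant of \cite{ZSSMZ}, which involves the entanglement of purification and hence a minimum over states that need not be quasi-free.

Within our setting, the constant $E_{m,n}$ for noncommuting jumps and $m\ne1$ is identified only as the operator trace in Proposition \ref{p:value}. The dilation argument fails in that case, and we do not know a closed form.

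\section{Examples}\label{sec:examples}

\begin{example}\label{ex:finite}
A translation invariant Hamiltonian of finite range that is quadratic in the $w_j$ is described by a Hermitian matrix trigonometric polynomial $\mathsf H(\theta)$ with $\mathsf H(-\theta)^T=-\mathsf H(\theta)$. Suppose that $\det\mathsf H$ does not vanish identically. The symbol of the quasi-free ground state is the spectral projection of $\mathsf H(\theta)$ for the positive half-line.

By Rellich's theorem, the eigenvalues and eigenvectors of $\mathsf H(\theta)$ can locally be chosen analytic. So $p$ is piecewise smooth, and $p_r^+$ and $p_r^-$ are diagonal in a common orthonormal basis. Theorem \ref{main}(i) therefore applies on the infinite chain, and on rings for which $\Theta_M$ contains no zero of $\det\mathsf H$. The number $4c$ counts the sign changes of the eigenvalues around the circle, which is the usual rule for the central charge. For \eqref{XY.symb} each jump has rank two, and we obtain the values stated in Section \ref{sec:XY}. If $\det\mathsf H$ has no zeros, then $h_{m,n}\to0$.
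\end{example}

\begin{example}
Pairing terms that decay like the inverse distance, as in the long-range Kitaev chain \cite{AEFQ}, lead to the matrix $p$ in \eqref{XY.symb} with
$$
g(\theta)=\frac{\mu-\cos\theta+i\gamma(\pi-\theta)}{|\mu-\cos\theta+i\gamma(\pi-\theta)|},\qquad0<\theta<2\pi .
$$
Let $\gamma>0$ and $\mu\ne-1$. There is one jump, with $g(\pm0)=e^{\pm i\phi}$ and $\cot\phi=(\mu-1)/(\pi\gamma)$. It is noncommuting unless $\mu=1$. By \eqref{two.proj} and Theorem \ref{main}(ii),
$$
h_{1,n}\to\frac{\log2}{2\pi^2}\int_0^1f_n\bigg(\frac{1+\sqrt{1-4t(1-t)\sin^2\phi}}2\,\bigg)\frac{dt}{t(1-t)} .
$$
The limit thus varies continuously with the couplings. At $\mu=1$ it takes the Ising value $\frac1{12}(1+\frac1n)\log2$.
\end{example}

\begin{example}
For $m=2$ the reflected entropy is the operator entanglement entropy of $\rho$ itself, studied by conformal field theory in \cite{Du}. For commuting jumps, Theorem \ref{main} gives
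$$
S^R_{2,1}=I_1+\frac{2c}3\log2+o(1).
$$
The logarithm $\mathcal E$ of the sum of the Schmidt coefficients of $\rho$ is the cross-norm negativity \cite{YL,BP}. It equals $\frac12S^R_{2,1/2}-\frac12S_2(\rho)$, and so
$$
\mathcal E=\frac12\Big(I_{1/2}-S_2(\rho)\Big)+\frac c2\log2+o(1).
$$
\end{example}

\end{document}
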